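\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\Sel}{\mathsf{Select}}

\title{Optimal Estimation of Smooth and Block Graphons\\ under Node Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphon estimation under node differential privacy was introduced by Borgs, Chayes and Smith in 2015, and its minimax rate has remained unknown. For $\alpha$-H\"older graphons, $n$ vertices and privacy level $\eps$, the best available bound on the squared error is of order $(\log n/(n\eps))^{(\alpha\wedge1)/(1+\alpha\wedge1)}$. We show that the price of privacy is exactly of order $(n\eps)^{-\alpha}$ for every $0<\alpha<2$, and that the exponent stays at $2$ for all larger $\alpha$. For $k$-block graphons with arbitrary block sizes, we show that the price is $k^2/(n\eps)$, up to an additive term $k\log(n\eps)/(n\eps)$. The results cover sparse networks. They rest on the fact that constrained least squares over block matrices is accurate on all induced subgraphs at once. This allows a private choice of a graphon that fits most of the vertices, and we then repair the fit on the remaining vertices in stages.
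\end{abstract}

\section{Introduction}

In many networks of scientific interest, the vertices are people and the edges are confidential. Contact networks in epidemiology and friendship networks in sociology are two examples. A graphon is an attractive summary of such data, since it describes the population and names nobody. A fitted graphon can nevertheless reveal information about an individual. Node differential privacy rules this out by requiring that the published estimate have nearly the same law whatever the connections of any one vertex may be.

This paper asks how accurately a graphon can be estimated under that requirement. Let $W:[0,1]^2\to[0,1]$ be symmetric and let $\rho\in(0,1]$ be a sparsity level. We observe a graph on $[n]=\{1,\dots,n\}$ whose adjacency matrix is generated by
\begin{equation}\label{eq:model}
\xi_1,\dots,\xi_n\stackrel{iid}{\sim}\mathrm{Unif}[0,1],\qquad \theta_{ij}=W(\xi_i,\xi_j),\qquad A_{ij}\mid\xi\sim\mathrm{Bernoulli}(\rho\theta_{ij}),
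\end{equation}
where the $A_{ij}$, $i<j$, are conditionally independent. Two graphs are \emph{neighbors} if they differ only in edges at one vertex. A randomized estimator $\hat W$ is \emph{$\eps$-node private} \cite{dmns,bcs} if
\[
\Prob(\hat W(A)\in E)\le e^{\eps}\,\Prob(\hat W(A')\in E)
\]
for all neighbors $A,A'$ and all events $E$. The loss is the square of $\delta_2$, the $L^2$ distance minimized over relabelings of the latent space. For a class $\cW$ of graphons, the minimax risk is
\[
\cR(\cW)=\inf_{\hat W\ \eps\text{-node private}}\ \sup_{W\in\cW}\ \E\,\delta_2^2(\hat W,W).
\]
Throughout, $0<\eps\le1$, $n\eps\ge2$ and $\rho n\ge16$. We take $\rho$ to be known except in Section~\ref{sec:rho}.

\paragraph{Main contributions}
For the H\"older class of smoothness $0<\alpha<2$, we prove that the minimax risk is of order
\[
(n\eps)^{-\alpha}+\frac1{\rho n}.
\]
The first term is sharp up to a constant. The second does not involve privacy and is sharp up to a logarithmic factor. For $\alpha\ge2$, the first term becomes $(n\eps)^{-2+o(1)}$. We also treat the class of all $k$-block graphons, where the risk is of order $1\wedge(\sqrt{k/n}+k^2/(n\eps))$ unless $\rho$ or $\eps$ is very small.

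\paragraph{Connection to the literature}
Without privacy, optimal rates for estimating the matrix $\theta$ were found by Gao, Lu and Zhou \cite{glz} for dense networks. Sparse networks were treated by Gao, Lu, Ma and Zhou \cite{glmz} and by Klopp, Tsybakov and Verzelen \cite{ktv}, and the latter paper also studies the loss $\delta_2$. Our starting point is the central idea of \cite{glmz}. When block least squares is constrained to a box, the error of each block has an exponential tail on the same scale, however small the block is. The unknown labels then cost only their entropy. We use this idea with one more label, which marks a vertex as deleted.

The first node private graphon estimator is due to Borgs, Chayes and Smith \cite{bcs}. The best bound we know of is that of Borgs, Chayes, Smith and Zadik \cite[Theorem 3.1]{bcsz}, in which fitting $k$ blocks carries a privacy term $k^2\log n/(n\eps)$. They ask whether this term is necessary. Balancing it against the approximation error of an $\alpha$-H\"older graphon gives
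\begin{equation}\label{eq:old}
\left(\frac{\log n}{n\eps}\right)^{\frac{\alpha\wedge1}{1+\alpha\wedge1}},
\end{equation}
whose exponent never exceeds $1/2$. Chen et al.\ \cite{sos} obtain the same privacy term in polynomial time for fixed $k$. The known lower bounds concern block models: a bound of order $(n\eps)^{-2}$ in \cite{bcsz}, and the necessity of $n\eps\gtrsim k^2$ for constant error in \cite{sos}. Recent work on node private community detection \cite{kz,mklz} aims at the vertex labels, which is a different target.

Several of our tools come from the privacy literature. Our selection step is an exponential mechanism \cite{mt}. Its score adapts the shifted inverse mechanism of \cite{fdy} and the monotonization over subsets of \cite{lrss}. Deriving privacy from robustness is the theme of \cite{hkmn,auz}, and successive private refinement of an estimate appears in \cite{coinpress}. Our lower bounds use packing arguments in the manner of \cite{ht,bd,sos}. The new ingredient behind the improvement over \eqref{eq:old} is a pair of covering bounds for smooth graphons that are already known outside a small set of vertices.

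\paragraph{Organization}
Section~\ref{sec:method} builds a private selection rule from constrained least squares. Section~\ref{sec:main} states the minimax rates. Section~\ref{sec:ext} treats unknown sparsity and multivariate latent variables, and Section~\ref{sec:disc} discusses what remains open. The main proofs are in Section~\ref{sec:pf}, and the supporting lemmas are proved in the appendix.

\paragraph{Notation}
We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $\ba=\alpha\wedge1$. For an $n\times n$ matrix $B$ and $T\subset[n]$, let $\|B\|_T^2=n^{-2}\sum_{i,j\in T}B_{ij}^2$. The matrix $\theta$ includes its diagonal $W(\xi_i,\xi_i)$. A graphon is a symmetric measurable function with values in $[0,1]$ on the square of a standard probability space. A symmetric matrix with entries in $[0,1]$ is thus a graphon for the uniform measure on its index set. The positive constants $C,c$ may change from line to line. Unless stated otherwise they depend only on the H\"older parameters $\alpha$ and $L$, and the same holds for the constants hidden in $\lesssim$ and $\asymp$.

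\section{Constrained least squares and private selection}\label{sec:method}

Fix an integer $K\ge2$ and let
\[
\Theta_K=\big\{(Q_{z(i)z(j)})_{i,j\in[n]}:\ z\in[K]^n,\ Q=Q^T\in[0,1]^{K\times K}\big\}.
\]
For every $T\subset[n]$, we apply the estimator of \cite{glmz} to the subgraph induced by $T$:
\begin{equation}\label{eq:ls}
\hat\theta_T\in\mathop{\rm argmin}_{B\in\Theta_K}\ \sum_{i,j\in T,\ i<j}(A_{ij}/\rho-B_{ij})^2 .
\end{equation}
Ties are broken by a fixed rule that looks only at this subgraph. The largest of the $2^n$ errors is
\[
\nu=\max_{T\subset[n]}\|\hat\theta_T-\theta\|_T .
\]
It obeys the oracle inequality that is known for a single fit \cite{ktv}.

\begin{lemma}\label{lem:ls}
There is an absolute constant $C$ such that
\[
\E[\nu^2\mid\xi]\le3\min_{B\in\Theta_K}\|B-\theta\|_{[n]}^2+C\,\frac{K^2+n\log K}{\rho n^2}.
\]
\end{lemma}

Next we need a distance that may ignore some vertices. Let $U$ and $V$ be graphons with underlying measures $\mu$ and $\mu'$. A \emph{matching with defect $w$} is a random triple $(X,Y,\chi)$ with $X\sim\mu$, $Y\sim\mu'$, $\chi\in\{0,1\}$ and $\Prob(\chi=0)\le w$. Its \emph{cost} is
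\[
\Big(\E\big[\chi\chi'\,(U(X,X')-V(Y,Y'))^2\big]\Big)^{1/2},
\]
where $(X',Y',\chi')$ is an independent copy. Let $d_w(U,V)$ be the infimum of the cost over such matchings. This is a partial Gromov--Wasserstein distance in the sense of \cite{cag}, and $d_0=\delta_2$. It is nonincreasing in $w$ and satisfies
\begin{equation}\label{eq:facts}
d_{w+w'}(U,U'')\le d_w(U,U')+d_{w'}(U',U''),\qquad \delta_2(U,V)\le d_w(U,V)+\sqrt{2w}.
\end{equation}
For the first inequality, glue two matchings along their common variable and multiply their indicators. For the second, use $\Prob(\chi\chi'=0)\le2w$.

We now define the rule $\Sel(\cN,\eps',w)$, which picks one graphon from a finite list $\cN$. For a graphon $U$ and an $n\times n$ graphon $B$, let $e_T(U,B)$ be the infimum of the cost over matchings of the form $(X,Y,\mathbf 1\{Y\in T\})$. For integers $s\ge0$, put
\[
F_U(s)=\min_{S\subset[n],\ |S|\ge n-s}\ \max_{T\subset S}\ e_T(U,\hat\theta_T),\qquad F_*(s)=\min_{U\in\cN}F_U(s),
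\]
and let both be $+\infty$ for $s<0$. With $t=\lfloor nw/2\rfloor$, define
\[
\mathrm{score}(U)=\min\{s\ge0:\ F_U(t+s)\le F_*(t-s)\}\in\{0,\dots,t+1\}.
\]
The rule returns $U\in\cN$ with probability proportional to $\exp(-\eps'\,\mathrm{score}(U)/2)$.

\begin{proposition}\label{prop:select}
The output $\hat U$ of $\Sel(\cN,\eps',w)$ is $\eps'$-node private. Given $A$ and $\xi$, with probability at least $1-|\cN|e^{-n\eps'w/4}$, every graphon $V$ satisfies
\begin{equation}\label{eq:select}
d_w(\hat U,V)\le\min_{U\in\cN}\delta_2(U,V)+2\nu+2\delta_2(\theta,V).
\end{equation}
\end{proposition}

Privacy enters \eqref{eq:select} only through the defect $w$, which can be taken of order $\log|\cN|/(n\eps')$. If one selects once from a grid of $k$-block graphons and removes the defect by \eqref{eq:facts}, one recovers the term $k^2\log n/(n\eps)$. We select several times. Once $\hat U$ is public, only a fraction $w$ of the vertices remains to be described, so a shorter list suffices and the next defect is smaller. The difficulty is that the ignored vertices are unknown, and so is the matching of the others with $\hat U$. The next list has to account for both.

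\section{Main results}\label{sec:main}

For $\alpha,L>0$, let $\cH_\alpha(L)$ be the set of graphons on $[0,1]^2$ whose partial derivatives of orders $1,\dots,\lceil\alpha\rceil-1$ are bounded by $L$, and whose derivatives of order $\lceil\alpha\rceil-1$ are H\"older continuous with exponent $\alpha-\lceil\alpha\rceil+1$ and constant $L$. We begin with the upper bound.

\begin{thm}\label{thm:upper}
For $0<\alpha<2$ and $L>0$, there is a constant $C$ depending only on $\alpha$ and $L$ such that
\[
\cR(\cH_\alpha(L))\le C\left((n\eps)^{-\alpha}+\frac{\log(\rho n)\,(\log\log(\rho n))^2}{\rho n}\right).
\]
For $\alpha\ge2$ and any $\eta\in(0,1)$, the bound holds with $(n\eps)^{-2+\eta}$ in place of $(n\eps)^{-\alpha}$, and $C$ then depends on $\eta$ as well.
\end{thm}

The lower bound holds at every level of smoothness.

\begin{thm}\label{thm:lower}
For all $\alpha,L>0$, there is a constant $c>0$ depending only on $\alpha$ and $L$ such that
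\[
\cR(\cH_\alpha(L))\ge c\left((n\eps)^{-(\alpha\wedge2)}+\frac1{\rho n}\right).
\]
\end{thm}

In particular, for $0<\alpha<2$,
\[
\cR(\cH_\alpha(L))\asymp(n\eps)^{-\alpha}\qquad\text{whenever }\rho n\ge(n\eps)^{\alpha}\log^2n .
\]
The improvement over \eqref{eq:old} is polynomial for every $\alpha$. For a dense Lipschitz graphon and constant $\eps$, the bound falls from $n^{-1/2}$ to $n^{-1}$, up to logarithms. The exponent of the privacy term also keeps growing between $\alpha=1$ and $\alpha=2$, although block approximations stop improving at $\alpha=1$. It saturates at $2$ because a shift of size $1/(n\eps)$ in the latent distribution cannot be detected privately.

\paragraph{Block graphons}
Let $\cW_k$ be the class of graphons $W(x,y)=Q_{\phi(x)\phi(y)}$, with $Q=Q^T\in[0,1]^{k\times k}$ and $\phi:[0,1]\to[k]$ measurable. As in \cite{ktv}, the blocks may have any sizes.

\begin{thm}\label{thm:block}
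There are absolute constants $C,c>0$ such that, for $2\le k\le n$,
\[
c\left[1\wedge\left(\sqrt{\frac kn}+\frac1{\rho n}+\frac{k^2}{n\eps}\right)\right]\le\cR(\cW_k)\le C\left(\sqrt{\frac kn}+\frac{\log k}{\rho n}+\frac{k^2+k\log(n\eps)}{n\eps}\right).
\]
\end{thm}

Since $k\log(n\eps)\le k^2+\log^2(n\eps)$ and the loss is at most one, it follows that
\[
\cR(\cW_k)\asymp1\wedge\left(\sqrt{\frac kn}+\frac{k^2}{n\eps}\right)\qquad\text{whenever }\rho\ge n^{-1/2}\text{ and }\eps\ge n^{-1/3}.
\]
The question in \cite{bcsz} was posed for blocks of equal size. Theorem~\ref{thm:block} answers it for unrestricted sizes: the term $k^2/(n\eps)$ is necessary, and its factor $\log n$ is not.

\section{Extensions}\label{sec:ext}

\subsection{Adaptation to unknown sparsity}\label{sec:rho}

When $\rho$ is unknown, only the normalized graphon $W/\int W$ is identifiable. This is the setting of \cite{bcs,bcsz}.

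\begin{corollary}\label{cor:rho}
Suppose that $\int W\ge1/\Lambda$ for a known $\Lambda$. For each class in Theorems~\ref{thm:upper} and \ref{thm:block}, there is an $\eps$-node private estimator of $W/\int W$ that does not use $\rho$. Its risk is at most a constant, depending also on $\Lambda$, times the sum of the stated upper bound and $\exp(-\rho n\eps/(16\Lambda))$.
\end{corollary}

\subsection{Multivariate latent variables}

Suppose that the $\xi_i$ in \eqref{eq:model} are uniform on $[0,1]^D$. For $\alpha\le1$, let $\cH_{\alpha,D}(L)$ be the class of graphons on this space that are H\"older continuous with exponent $\alpha$ and constant $L$.

\begin{corollary}\label{cor:dim}
For $0<\alpha\le1$, and with constants depending also on $D$,
\[
(n\eps)^{-\alpha/D}+\frac1{\rho n}\ \lesssim\ \cR(\cH_{\alpha,D}(L))\ \lesssim\ (n\eps)^{-\alpha/D}+\frac{\log(\rho n)\,(\log\log(\rho n))^2}{\rho n}.
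\]
\end{corollary}

\section{Discussion}\label{sec:disc}

\textit{The form of the rate.} At accuracy $r$, the H\"older class has entropy of order $r^{-2/\alpha}$. The bound \eqref{eq:old} comes from equating this entropy with $n\eps r^2$. The optimal rate equates it with $n\eps$, which is the most that any $\eps$-node private output can convey about the graph. For $\cW_k$ the first balance is the right one, because a group of tiny blocks can carry order $k^2$ parameters. Smoothness prevents so much information from being placed on so few vertices.

\textit{Remaining gaps.} For $\alpha\ge2$ we determine the exponent of the privacy term, but not its exact order. Our bounds on the term $1/(\rho n)$ differ by logarithmic factors. In Theorem~\ref{thm:block}, we do not know whether the term $k\log(n\eps)/(n\eps)$ is needed when both $k$ and $\eps$ are small.

\textit{Open problems.} Our estimators are not computationally efficient, and they use the values of $\alpha$ and $L$. Efficient or adaptive versions would be of interest. The rates under approximate differential privacy may be different, since the packing argument is specific to pure privacy.

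\section{Proofs}\label{sec:pf}

\subsection{Proof of Proposition \ref{prop:select}}

Let $A$ and $A'$ differ at the vertex $i$, and use primes for quantities computed from $A'$. For any $S$, we have $\hat\theta'_T=\hat\theta_T$ for all $T\subset S\setminus\{i\}$. Hence $F'_U(s+1)\le F_U(s)$ for every integer $s$, and the same holds with the two graphs exchanged. If $s=\mathrm{score}(U)$, then
\[
F'_U(t+s+1)\le F_U(t+s)\le F_*(t-s)\le F'_*(t-s-1).
\]
So the score changes by at most one between neighbors. Each weight, and the sum of the weights, changes by a factor of at most $e^{\eps'/2}$. This proves privacy.

A minimizer of $U\mapsto F_U(t)$ has score zero. The probability that $\mathrm{score}(\hat U)=t+1$ is therefore at most $|\cN|e^{-\eps'(t+1)/2}\le|\cN|e^{-n\eps'w/4}$. Outside this event, $F_{\hat U}(2t)\le F_*(0)$, because $F_{\hat U}$ and $F_*$ are nonincreasing.

By the triangle inequality, $|e_T(U,\hat\theta_T)-e_T(U,\theta)|\le\nu$. Moreover $d_{1-|T|/n}(U,\theta)\le e_T(U,\theta)\le\delta_2(U,\theta)$. Since $2t\le nw$, we obtain
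\[
d_w(\hat U,\theta)-\nu\le F_{\hat U}(2t)\le F_*(0)\le\min_{U\in\cN}\delta_2(U,\theta)+\nu .
\]
Replacing $\theta$ by $V$ on both sides through \eqref{eq:facts} gives \eqref{eq:select}.\qed

\subsection{Proof of Theorem \ref{thm:upper}}

For $\alpha\ge2$ we have $\cH_\alpha(L)\subset\cH_{2-\eta}(2L)$, so it suffices to consider $\alpha<2$. Set
\[
N=n\eps\wedge(\rho n)^{1/\alpha},\qquad r=N^{-\alpha/2},\qquad \tau=1/\lceil N^{(\alpha\vee1)/2}\rceil,\qquad M=\lceil N^2\rceil,\qquad \cH=\cH_\alpha(2L).
\]
Then $r^2\le(n\eps)^{-\alpha}+1/(\rho n)$ and $\tau\le\tau^{\ba}\le r$. We may assume that $N$ exceeds a large constant, since the bound is trivial otherwise.

The proof uses three deterministic lemmas, which are proved in the appendix. The first handles large defects. It will be applied many times, so its leading factor must be close to one.

\begin{lemma}\label{lem:large}
Let $N^{-2/5}\le w\le8^{-48}$. For every $M\times M$ graphon $U$, there is a list $\cN_1(U,w)$ of $M\times M$ graphons with $\log|\cN_1(U,w)|\le C_1Nw^{9/8}$ such that, for all $W\in\cH$,
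\[
\min_{U'\in\cN_1(U,w)}\delta_2(U',W)\le(1+8w^{1/48})\,d_w(U,W)+Cw^{\alpha/48}r .
\]
\end{lemma}

\begin{lemma}\label{lem:small}
Let $\tau\le w\le N^{-2/5}$. For every graphon $U$, there is a list $\cN_2(U,w)$ of graphons with $\log|\cN_2(U,w)|\le C(w/\tau)\log N$ such that, for all $W\in\cH$,
\[
\min_{U'\in\cN_2(U,w)}\delta_2(U',W)\le C\,(d_w(U,W)+r).
\]
\end{lemma}

\begin{lemma}\label{lem:last}
For every graphon $U$, there is a graphon $\Pi(U)$ such that $\delta_2(\Pi(U),W)\le C(d_\tau(U,W)+r)$ for all $W\in\cH$.
\end{lemma}

\paragraph{The estimator.}
In \eqref{eq:ls}, take $K=\lceil(\rho n)^{1/(2\ba)}\wedge\sqrt{n\log(\rho n)}\,\rceil$. Let $w_{j+1}=w_j^{17/16}$, where the constant $w_1\le8^{-48}$ is so small that $8C_1\sum_{j\ge1}w_j^{1/16}\le1/4$. Let $J$ be the first index with $w_J\le N^{-2/5}$. Then $J\le C\log\log(\rho n)$.

The class $\cH$ has sup-norm entropy at most $Ch^{-2/\alpha}$ at radius $h$ \cite[Theorem 2.7.1]{vw}. Take $h$ to be a large multiple of $r$ and average the members of a net over the $M\times M$ grid. This gives a list $\cN_0$ of $M\times M$ graphons, with $\log|\cN_0|\le Nw_1/32$, that contains a point within $Cr$ of each member of $\cH$. The first phase is
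\[
U_1=\Sel\Big(\cN_0,\frac N{4n},w_1\Big),\qquad U_{j+1}=\Sel\Big(\cN_1(U_j,w_j),\,8C_1w_j^{1/16}\frac Nn,\,w_{j+1}\Big),\quad 1\le j<J .
\]
For the second phase, let $\kappa=(2-(\alpha\vee1))/4>0$ and $J'=\lceil1/\kappa\rceil$. Put $v_0=N^{-2/5}$ and $v_{j+1}=\tau\vee(v_jN^{-\kappa})$, so that $v_{J'}=\tau$. Starting from $V_0=U_J$, let
\[
V_{j+1}=\Sel\Big(\cN_2(V_j,v_j),\frac N{2nJ'},v_{j+1}\Big),\quad 0\le j<J' .
\]
The estimator is $\hat W=\Pi(V_{J'})$. Each list depends on the data only through earlier outputs, and the privacy parameters add up to at most $N/n\le\eps$. By composition, $\hat W$ is $\eps$-node private.

\paragraph{Accuracy given the data.}
Condition on $A$ and $\xi$. The bound \eqref{eq:select} fails in the first selection with probability at most $e^{-Nw_1/32}$. In each later selection of the first phase, it fails with probability at most
\[
\exp\big(C_1Nw_j^{9/8}-2C_1Nw_j^{9/8}\big)\le\exp(-C_1N^{11/20}).
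\]
In the second phase, $N\tau\ge N^{2\kappa}/2$ gives $Nv_{j+1}\ge N^\kappa v_j/(2\tau)$. Each failure probability is then at most $\exp\{(v_j/\tau)(C\log N-cN^\kappa)\}\le\exp(-cN^\kappa/2)$. Thus \eqref{eq:select} holds in every selection with probability at least $1-CN^{-2}$.

On this event, fix any $W'\in\cH$ and put $\Delta=2\nu+2\delta_2(\theta,W')$. Then $d_{w_1}(U_1,W')\le Cr+\Delta$, and by Lemma~\ref{lem:large},
\[
d_{w_{j+1}}(U_{j+1},W')\le(1+8w_j^{1/48})\,d_{w_j}(U_j,W')+Cw_j^{\alpha/48}r+\Delta .
\]
Every positive power of $w_j$ is summable, so $d_{v_0}(V_0,W')\le d_{w_J}(U_J,W')\le C(r+J\Delta)$. By Lemma~\ref{lem:small},
\[
d_{v_{j+1}}(V_{j+1},W')\le C\big(d_{v_j}(V_j,W')+r\big)+\Delta .
\]
Since $J'$ depends only on $\alpha$, Lemma~\ref{lem:last} yields
\begin{equation}\label{eq:oracle}
\delta_2(\hat W,W')\le C\big(r+J\nu+J\delta_2(\theta,W')\big)\qquad\text{for all }W'\in\cH .
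\end{equation}

\paragraph{The risk.}
Grouping the vertices by $\lceil K\xi_i\rceil$ shows that the bias term in Lemma~\ref{lem:ls} is at most $CK^{-2\ba}$. Hence
\[
J^2\,\E\nu^2\le CJ^2\left((n\log(\rho n))^{-\ba}+\frac{\log(\rho n)}{\rho n}\right)\le C\left(n^{-\ba}+\frac{J^2\log(\rho n)}{\rho n}\right).
\]
Let $G_n$ be the empirical distribution function of the $\xi_i$. The quantile coupling gives $\delta_2(\theta,W)\le C\sup_x|G_n(x)-x|^{\ba}$. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\E\delta_2^2(\theta,W)\le Cn^{-\ba}$. If $\alpha\ge1$, the theorem follows from \eqref{eq:oracle} with $W'=W$.

If $\alpha<1$, we choose $W'$ closer to $\theta$. Form the histogram of the $\xi_i$ with $q=\lceil n^{2/3}\rceil$ equal bins, and let $Q$ be its quantile function. By Chernoff's bound, the histogram density is at least $1/2$ everywhere with probability at least $1-qe^{-n/(8q)}$. In that case $Q$ is $2$-Lipschitz, so $W'(x,y)=W(Q(x),Q(y))$ belongs to $\cH$. Coupling within bins gives $\delta_2(\theta,W')\le Cq^{-\alpha}$. In the remaining case take $W'=W$. Then $J^2\,\E\delta_2^2(\theta,W')\le CJ^2n^{-4\alpha/3}\le Cn^{-\alpha}$. Combining \eqref{eq:oracle} with $\delta_2(W',W)\le\delta_2(W',\theta)+\delta_2(\theta,W)$ and $n^{-\alpha}\le(n\eps)^{-\alpha}$ finishes the proof.\qed

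\subsection{Proof of the upper bound in Theorem \ref{thm:block}}

We identify $\cW_k$ with the graphons on $[k]$ with arbitrary weights. The following bound on local entropy is proved in the appendix.

\begin{lemma}\label{lem:local}
For $U\in\cW_k$ and $0<h\le1$, the ball $\{V\in\cW_k:\delta_2(V,U)\le2h\}$ contains an $h/4$-net of itself with at most $(129k/h^2)^k\,k^{2k}\,65^{k^2}$ elements.
\end{lemma}

Let $N=n\eps$ and $H=C_2(k^2+k\log N)$, where $C_2\ge1$ is such that these nets have at most $e^H$ elements whenever $h\ge N^{-1/2}$. Let $J$ be the largest integer with $4^J\le N/(512H)$. We may assume $J\ge1$, since the bound is trivial otherwise. In particular $k^2\le n$.

Take $K=k$, $h_j=2^{-j}$ and $U_0\equiv0$. For $j=1,\dots,J$, let $\cN^{(j)}$ be the net of Lemma~\ref{lem:local} for $U_{j-1}$ and $h_j$, and put
\[
U_j=\Sel\big(\cN^{(j)},\,4^{j-J}\eps/2,\,h_j^2/32\big).
\]
The privacy parameters add up to less than $\eps$. Each selection fails with probability at most $\exp(H-N4^{-J}/256)\le e^{-H}$, so all succeed with probability at least $1-1/N$. We work on this event.

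The graphon $V=\hat\theta_{[n]}$ has $k$ blocks, and $\delta_2(\theta,V)\le\nu$. Suppose that $\delta_2(U_{j-1},V)\le h_{j-1}$ and $h_j\ge8\nu$. Then \eqref{eq:select} and \eqref{eq:facts} give
\[
\delta_2(U_j,V)\le h_j/4+4\nu+h_j/4\le h_j .
\]
Let $j^*$ be the largest $j\in[J]$ with $h_j\ge8\nu$, or zero if there is none. By induction, $\delta_2(U_{j^*},V)\le h_{j^*}\le h_J\vee16\nu$. Each later step moves the estimate by at most $2h_j$, so $\delta_2(U_J,V)\le3(h_J\vee16\nu)$.

Now $h_J^2\le2048H/N$, and Lemma~\ref{lem:ls} gives $\E\nu^2\le C\log k/(\rho n)$. If $p$ and $\hat p$ are the true and the empirical block weights, then \eqref{eq:facts} gives $\E\delta_2^2(\theta,W)\le\E\|\hat p-p\|_1\le\sqrt{k/n}$. The estimator $U_J$ therefore has the stated risk.\qed

\subsection{Proofs of the lower bounds}

We use the packing argument in the following form.

\begin{proposition}\label{prop:pack}
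Let $W_1,\dots,W_m\in\cW$ have pairwise $\delta_2$ distances greater than $2h$. Suppose there is a random graph $A^0$ such that, for each $i$, a graph drawn from $W_i$ can be coupled with $A^0$ so that, with probability at least $3/4$, they differ only in edges at a set of at most $s$ vertices. If $m>4e^{s\eps}$, then $\cR(\cW)\ge h^2/2$.
\end{proposition}

\begin{proof}
Let $E_i$ be the closed ball of radius $h$ around $W_i$. If the maximum risk of $\hat W$ is less than $h^2/2$, then Markov's inequality and repeated use of privacy give
\[
1/2\le\Prob_{W_i}(\hat W\in E_i)\le1/4+e^{s\eps}\,\Prob(\hat W(A^0)\in E_i).
\]
The balls are disjoint, so summing over $i$ gives $m\le4e^{s\eps}$.
\end{proof}

For $k\ge2$, let $k_1=\lfloor k/2\rfloor$, $k_2=k-k_1$ and $q=k_1k_2\ge k^2/5$. For $0<w\le1/2$ and $B\in[0,1]^{k_1\times k_2}$, define $W_{B,w}\in\cW_k$ as follows. It has $k_1$ blocks of mass $w/k_1$ and $k_2$ blocks of mass $(1-w)/k_2$. Its values are given by $B$ between the two groups and are zero within each group. The next lemma is proved in the appendix.

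\begin{lemma}\label{lem:packing}
For every $\gamma>0$, there are at least $(35\gamma)^{-q}$ graphons $W_{B,w}$ with pairwise distances greater than $\gamma\sqrt{w(1-w)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $N=n\eps$. We prove three lower bounds, of orders $N^{-\alpha}$, $N^{-2}$ and $1/(\rho n)$.

For the first, take $k=2\lceil2\sqrt N\rceil$, $w=1/2$ and $\gamma=1/100$, and let the blocks be consecutive intervals of length $1/k$. Lemma~\ref{lem:packing} gives at least $e^{q}\ge e^{4N}>4e^N$ graphons at distances greater than $1/200$. Fix a smooth $1$-periodic function $\psi$ with values in $[0,1]$ that vanishes near the integers and equals one outside a set of measure $10^{-7}$ in each period. Multiplying a graphon by $\psi(kx)\psi(ky)$ moves it by less than $10^{-3}$. For a small constant $c$, the graphons
\[
c\,k^{-\alpha}\,W_{B,1/2}(x,y)\,\psi(kx)\psi(ky)
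\]
belong to $\cH_\alpha(L)$, because their derivatives of order $j$ are bounded by $c\,C_jk^{j-\alpha}$. Their pairwise distances exceed $ck^{-\alpha}/400$. Proposition~\ref{prop:pack} with $s=n$ gives a lower bound of order $k^{-2\alpha}\asymp N^{-\alpha}$.

For the second, let $W_t(x,y)=c\,((x+t)+(y+t))$ with $t=i/(300N)$ and $i\in[300]$. These graphons belong to $\cH_\alpha(L)$ for small $c$, and comparing integrals gives $\delta_2(W_t,W_{t'})\ge2c|t-t'|$. Uniform variables on $[t,1+t]$ and on $[0,1]$ can be coupled to agree with probability $1-t$. So the graphs drawn from $W_t$ and $W_0$ can be coupled to differ only at a set of vertices of expected size $nt\le1/\eps$. Proposition~\ref{prop:pack} applies with $s=4/\eps$, since $300>4e^4$. It gives the order $N^{-2}$.

The third bound does not use privacy, and follows from a standard second moment calculation as in \cite{mns}. Compare $W_0\equiv1/2$ with $W_1(x,y)=1/2+t(2x-1)(2y-1)$, where $t=c/\sqrt{\rho n}$. Both belong to $\cH_\alpha(L)$ for small $c$, and $\delta_2(W_0,W_1)=t/3$. Let $Z_i=(2\xi_i-1)(2\xi_i'-1)$, where $\xi'$ is an independent copy of $\xi$, and let $\lambda=2\rho t^2/(1-\rho/2)\le4c^2/n$. The likelihood ratio has second moment
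\[
\E\prod_{i<j}(1+\lambda Z_iZ_j)\le\E\exp\Big(\frac\lambda2\Big(\sum_iZ_i\Big)^2\Big)\le(1-\lambda n)^{-1/2},
\]
because the $Z_i$ are independent, centered and bounded by one. For small $c$, the two laws are within $1/2$ in total variation. Le Cam's two-point bound then gives the order $t^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:block}]
By \cite[Proposition 3.4]{ktv}, after division by $\rho^2$, every estimator has maximum risk at least $c[1\wedge(\sqrt{k/n}+1/(\rho n))]$ over $\cW_k$ when $2\le k\le n$.

For the privacy term, take $w=\frac12\wedge\frac{k^2}{n\eps}$ and $\gamma=e^{-20}/200$ in Lemma~\ref{lem:packing}. This gives more than $4e^{20q}$ graphons. Every edge of a graph drawn from $W_{B,w}$ meets a vertex of the first group. With probability at least $3/4$, this group has at most $s=4nw$ vertices. Since $s\eps\le4k^2\le20q$, Proposition~\ref{prop:pack} applies with the empty graph as $A^0$. It gives $\cR(\cW_k)\ge\gamma^2w/16$.
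\end{proof}

\subsection{Proofs of Corollary \ref{cor:rho} and Corollary \ref{cor:dim}}

\begin{proof}[Proof of Corollary \ref{cor:rho}]
As in \cite{bcs}, first release $\tilde p$, the edge density plus Laplace noise of scale $4/(n\eps)$. The density changes by at most $2/n$ between neighbors, so this step is $\eps/2$-node private. The density has mean $p=\rho\int W\in[\rho/\Lambda,\rho]$ and variance at most $C(\rho/n^2+\rho^2/n)$. Hence $|\tilde p-p|\le p/2$, except with probability at most $C\Lambda^2/(\rho n)+e^{-\rho n\eps/(16\Lambda)}$.

Let $\bar\rho$ be the smallest integer power of two that is at least $1\wedge((2\Lambda\tilde p)\vee(16/n))$. On the event above, $\rho\le\bar\rho\le6\Lambda\rho$. Run the estimator with parameters $\bar\rho$ and $\eps/2$. For each of the at most $1+\log_2(6\Lambda)$ powers of two in this range, the data follow \eqref{eq:model} with sparsity $\bar\rho$ and graphon $W'=\rho W/\bar\rho$. This graphon lies in the same class as $W$. The risk for $W'$ on the event above is at most the sum of the risks at these fixed values.

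Finally, divide the output by its integral, with $0/0=0$, and truncate at $\Lambda$. Since $\int W'\ge1/(6\Lambda^2)$ and $W/\int W\le\Lambda$, this multiplies the error by at most a constant depending on $\Lambda$. On the exceptional event, the loss is at most $\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
There is a measure-preserving map $\phi:[0,1]\to[0,1]^D$ that is H\"older continuous with exponent $1/D$ \cite{milne}. The graphon $W(\phi(x),\phi(y))$ belongs to $\cH_{\alpha/D}(CL)$, generates the same random graph as $W$, and is at distance zero from $W$. So Theorem~\ref{thm:upper} gives the upper bound.

For the lower bound, repeat the first construction in the proof of Theorem~\ref{thm:lower} with $k=l^D$ cubes as blocks, where $l$ is the least even integer with $l^D\ge4\sqrt{n\eps}$. Use amplitude $cl^{-\alpha}$ and a smooth cutoff that equals one outside a fraction $10^{-7}$ of each cube. This gives the order $l^{-2\alpha}\asymp(n\eps)^{-\alpha/D}$. Graphons that depend only on the first coordinate give the term $1/(\rho n)$.
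\end{proof}

\appendix
\section{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:ls}]
Condition on $\xi$ and put $\zeta=A/\rho-\theta$. In this proof, $\langle\cdot,\cdot\rangle_T$ and $|\cdot|_T$ are the unnormalized inner product and norm over pairs $i<j$ in $T$. Let
\[
Z=\max_{T\subset[n],\ B\in\Theta_K,\ \sigma=\pm1}\Big\{2\sigma\langle\zeta,B-\theta\rangle_T-\tfrac12|B-\theta|_T^2\Big\}.
\]
For any $B\in\Theta_K$, the definition \eqref{eq:ls} gives
\[
|\hat\theta_T-\theta|_T^2\le|B-\theta|_T^2+2\langle\zeta,\hat\theta_T-\theta\rangle_T-2\langle\zeta,B-\theta\rangle_T ,
\]
and so $|\hat\theta_T-\theta|_T^2\le3|B-\theta|_T^2+4Z$. After adding the diagonal, we have $\nu^2\le3\|B-\theta\|_{[n]}^2+8Z/n^2+1/n$. It remains to bound $\E Z$.

Fix $\sigma$, $T$ and the labels on $T$. The maximum over $Q$ splits into at most $K^2$ independent terms, one for each unordered pair of labels. Consider one of them, containing $p\ge1$ pairs $e$. Let $\bar\theta$ be the mean of the $\theta_e$, and put $u_e=\bar\theta-\theta_e$ and $\Sigma=\sum_e\zeta_e$. Write the entry of $Q$ as $\bar\theta+x$. The box constraint gives $|x|\le1$, so the term is at most $Z'+Z''$, where
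\[
Z'=\sum_e\big(2\sigma\zeta_eu_e-\tfrac12u_e^2\big),\qquad Z''=\max_{|x|\le1}\big(2x\Sigma-\tfrac p2x^2\big)\le\frac{2\Sigma^2}p\wedge2|\Sigma| .
\]
The last minimum is the truncation used in \cite{glmz}.

For $|\lambda|\le1$, we have $\E e^{\lambda\rho\zeta_e}\le\exp\{\rho(e^\lambda-1-\lambda)\}\le e^{\rho\lambda^2}$. It follows that $\E e^{\rho Z'/8}\le1$ and that
\[
\Prob(|\Sigma|>s)\le2\exp\Big\{-\rho\Big(\frac{s^2}{4p}\wedge\frac s2\Big)\Big\}.
\]
Taking $s=\sqrt{pu/2}\vee(u/2)$ gives $\Prob(Z''>u)\le2e^{-\rho u/8}$, whatever the value of $p$. Hence $\E e^{\rho Z''/16}\le3$, and by Cauchy--Schwarz, $\E e^{\rho(Z'+Z'')/32}\le\sqrt3$.

Give the vertices outside $T$ the label $K+1$. There are then $(K+1)^n$ choices of $T$ and its labels, so $\E e^{\rho Z/32}\le2(K+1)^n3^{K^2/2}$. Jensen's inequality yields $\E Z\le C(K^2+n\log K)/\rho$.
\end{proof}

The next three proofs use the following properties of the sections $W(\cdot,y)$ of graphons in $\cH$, where $\alpha<2$. They are H\"older continuous with exponent $\ba$. On any interval of length $\ell$, each is within $C\ell^\alpha$ of an affine function. Together they have sup-norm entropy at most $Ch^{-1/\alpha}$ at radius $h$ \cite[Theorem 2.7.1]{vw}. We also use the fact that symmetrizing a kernel and truncating it to $[0,1]$ cannot increase its $L^2$ distance to a graphon.

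\begin{proof}[Proof of Lemma \ref{lem:large}]
Set $\beta=w^{1/48}\le1/8$, $m=\lceil\sqrt N/\beta\rceil$ and $h=rw^{-1/3}$. Fix $W\in\cH$ and a matching $(X,Y,\chi)$ of $W$ with $U$, with defect $w$ and cost $R$. We construct an approximation of $W$ from $U$ and a short description, and then count the descriptions.

Divide $[0,1]$ into $m$ equal cells. Call a cell $I$ \emph{bad} if $\Prob(\chi=0\mid X\in I)>\beta$, and \emph{good} otherwise. There are at most $mw/\beta$ bad cells. Let $S$ be the union of the good cells, and let $\pi$ be the law of $(X,Y)$ restricted to the event $\{\chi=1,X\in S\}$. Let $W_m$ be the bilinear interpolant of $W$ on the grid, so that $\|W_m-W\|_\infty\le Cm^{-\alpha}$. The function $g((x,y),(x',y'))=U_{yy'}-W_m(x,x')$ satisfies $\|g\|_{L^2(\pi\otimes\pi)}\le R+Cm^{-\alpha}$.

\emph{Step 1: thinning the matching.} By Carath\'eodory's theorem, on each good cell we can replace $\pi$ by a measure with at most four atoms that has the same mass and the same integrals of
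\[
x,\qquad x^2,\qquad \int g^2((x,y),\cdot)\,d\pi .
\]
Call the resulting measure $\pi_1$. Apply the same reduction to $\pi$ in the second argument, now with $\int g^2(\cdot,(x',y'))\,d\pi_1$ as the third function, and call the result $\pi_2$. Then $\|g\|_{L^2(\pi_1\otimes\pi_2)}=\|g\|_{L^2(\pi\otimes\pi)}$.

\emph{Step 2: the good cells.} Let $\varphi_I$ be the vector of the first two Legendre polynomials on $I$, orthonormal for the uniform law on $I$. Then $|\varphi_I|^2\le4$. The Gram matrix $G_I=m\int_{I\times[M]}\varphi_I\varphi_I^T\,d\pi$ does not change if $\pi$ is replaced by $\pi_1$ or $\pi_2$. On a good cell, the first marginal of $m\pi$ is the uniform law minus a positive measure of mass at most $\beta$. So the eigenvalues of $G_I$ are at least $1-4\beta\ge1/2$.

Let $\mathcal P$ be the space of functions on $S^2$ that are bilinear on each product of good cells. Let $P\in\mathcal P$ be the orthogonal projection of the function $U_{yy'}$ onto $\mathcal P$ in $L^2(\pi_1\otimes\pi_2)$. Since $W_m\in\mathcal P$,
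\begin{equation}\label{eq:good}
(1-4\beta)\,\|P-W_m\|_{L^2(S^2)}\le\|P-W_m\|_{L^2(\pi_1\otimes\pi_2)}\le\|g\|_{L^2(\pi_1\otimes\pi_2)}\le R+Cm^{-\alpha}.
\end{equation}
Explicitly, for $x\in I$ and $x'\in I'$,
\[
P(x,x')=\sum_{y,y'\in[M]}\big(\varphi_I(x)^Ta_{1,I,y}\big)\,U_{yy'}\,\big(\varphi_{I'}(x')^Ta_{2,I',y'}\big),\qquad a_{i,I,y}=m\,G_I^{-1}\int_{I\times\{y\}}\varphi_I\,d\pi_i .
\]
The vectors $a_{i,I,y}\in\mathbb R^2$ have norm at most $4$, and for each $i$ and $I$ at most four of them are nonzero. Rounding their entries to multiples of $N^{-2}$ changes $P$ by at most $CN^{-2}$. There are at most $e^{Cm\log N}$ possibilities for $S$ and the rounded vectors.

\emph{Step 3: the bad cells.} For each bad cell, record the sections of $W$ at its two endpoints to sup-norm accuracy $h$. Linear interpolation and symmetry then determine $W$ outside $S^2$ to accuracy $h+Cm^{-\alpha}\le Ch$. This region has area at most $2w/\beta$, so the $L^2$ error there is at most $Ch\sqrt{w/\beta}=Cw^{5/32}r$. The logarithm of the number of possible records is at most
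\[
C\,\frac{mw}\beta\,h^{-1/\alpha}\le CN\,w^{1-1/24+1/(3\alpha)}\le CNw^{9/8}.
\]

\emph{Step 4: the list.} Join the kernels of Steps 2 and 3, symmetrize, truncate, and average over the $M\times M$ grid. Averaging is an $L^2$ contraction and moves $W$ by at most $CM^{-\ba}\le CN^{-\alpha}$. Each of $m^{-\alpha}$, $w^{5/32}r$ and $N^{-\alpha}$ is at most $w^{\alpha/48}r$, and $(1-4\beta)^{-1}\le1+8\beta$. By \eqref{eq:good}, the resulting graphon is within $(1+8\beta)R+Cw^{\alpha/48}r$ of $W$.

Let $\cN_1(U,w)$ consist of the graphons produced by all possible descriptions. Since $w\ge N^{-2/5}$,
\[
\frac{m\log N}{Nw^{9/8}}\le2N^{-1/2}w^{-55/48}\log N\le2N^{-1/24}\log N\le C,
\]
so the list has the stated size. It depends neither on $W$ nor on the matching. Letting $R$ decrease to $d_w(U,W)$ completes the proof.
\end{proof}

For the next two proofs, given $U$ and $w$, choose $V\in\cH$ with $d_w(U,V)\le\inf_{W\in\cH}d_w(U,W)+r$. By \eqref{eq:facts}, every $W\in\cH$ has a matching $(X,Y,\chi)$ with $V$ that has
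\begin{equation}\label{eq:proj}
\text{defect }v=2w\qquad\text{and cost }R\le2d_w(U,W)+2r .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:small}]
A description of the whole matching is now too long. We show that $W$ is close to a reweighted copy of $V$ with a few added points. Fix $W\in\cH$ and the matching in \eqref{eq:proj}, and let $\pi$ be the law of $(X,Y)$ restricted to $\{\chi=1\}$.

Divide $[0,1]$ into cells of length $\tau$. Call a cell $I$ bad if $\pi(I\times[0,1])<\tau/2$. The number $b$ of bad cells is at most $2v/\tau$. Define $\tilde\pi$ by discarding the bad cells and rescaling $\pi$ to have mass $\tau$ on each good cell. Then $\tilde\pi\le2\pi$.

Let $\omega$ be a random element that equals each bad cell with probability $\tau$, and is otherwise a pair $(s,y)$ distributed according to $\tilde\pi$. Given $\omega$, draw $x$ uniformly from that bad cell, or from the cell containing $s$. Then $x$ is uniform on $[0,1]$.

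\emph{Step 1: interpolation.} We attach to $\omega$ a code $(\lambda_i,s_i,y_i)_{i=1,2}$. If $\omega=(s,y)$, put $(\lambda_1,\lambda_2)=(1,0)$ and $(s_i,y_i)=(s,y)$. For a bad cell with center $x_0$, fix an interval of length $6v$ in $[0,1]$ that contains $x_0$. Each of its two outer thirds has $\pi$-mass at least $v$. Draw $(s_1,y_1)$ and $(s_2,y_2)$ from $\pi$, conditioned on the first coordinate lying in the left and the right third respectively. These draws are made once for each bad cell. Define the weights by $\lambda_1+\lambda_2=1$ and $\lambda_1s_1+\lambda_2s_2=x_0$. Since $s_2-s_1\ge2v$, we have $|\lambda_i|\le3$. Every section $f$ of $W$ satisfies
\begin{equation}\label{eq:interp}
\Big|f(x)-\sum_i\lambda_if(s_i)\Big|\le C\tau^{\ba}+Cv^\alpha\,\mathbf 1\{\omega\text{ is a bad cell}\}.
\end{equation}
Define a second code $(\bar\lambda_i,\bar s_i,\bar y_i)_{i=1,2}$ in the same way, with independent draws for the bad cells. Set
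\[
\Gamma(\omega,\omega')=\sum_{i,j=1}^2\lambda_i(\omega)\,\bar\lambda_j(\omega')\,V\big(y_i(\omega),\bar y_j(\omega')\big).
\]

Let $(\omega,x)$ and $(\omega',x')$ be independent. Applying \eqref{eq:interp} in each argument shows that the $L^2$ distance between $W(x,x')$ and $\sum_{i,j}\lambda_i\bar\lambda_jW(s_i,\bar s_j)$ is at most $C(r+v^{\alpha+1/2})$. This is at most $Cr$, because $v\le2N^{-2/5}$ and $\frac25(\alpha+\frac12)\ge\frac\alpha2$ for $\alpha\le2$.

When we also average over the draws, the pairs $(s_i,y_i)(\omega)$ and $(\bar s_j,\bar y_j)(\omega')$ are independent. The law of each is at most $2\pi+(b\tau/v)\pi\le4\pi$. So $W(s_i,\bar s_j)-V(y_i,\bar y_j)$ has $L^2$ norm at most $4R$. Consequently there is an outcome of the draws for which
\begin{equation}\label{eq:gamma}
\Big(\E\big(\Gamma(\omega,\omega')-W(x,x')\big)^2\Big)^{1/2}\le C(R+r).
\end{equation}

\emph{Step 2: the reweighting.} The kernel $\Gamma$ depends on a pair $\omega=(s,y)$ only through $y$. Let $\mu$ be the second marginal of $\tilde\pi$, and let $Q:(0,1-b\tau)\to[0,1]$ be its quantile function. Both $\mu$ and Lebesgue measure dominate the second marginal of $\pi$ on the good cells, which has mass at least $1-3v$. Hence $\big|\mu(E)-|E|\big|\le3v$ for every Borel set $E\subset[0,1]$. In particular, $|Q(u)-u|\le3v$.

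For $u<u'$, the open interval $E=(Q(u),Q(u'))$ has $\mu(E)\le u'-u$. The increment of $Q(u)-u$ from $u$ to $u'$ is therefore at most $|E|-\mu(E)$. Along a partition these open intervals are disjoint, so the positive variation of $Q(u)-u$ is at most $3v$. Its total variation is thus at most $12v$.

Monotone functions with values in $[0,1]$ have $L^2$ entropy at most $C/h$ at radius $h$ \cite[Theorem 2.7.5]{vw}. Write $Q(u)-u$ as a difference of two monotone functions bounded by $Cv$. It follows that, for each $b$, the possible functions $Q$ have an $L^2$ net of radius $\tau$ with at most $e^{Cv/\tau}$ elements. We may take these to have values in $[0,1]$.

\emph{Step 3: the list.} Realize $\Gamma$ on $[0,1]$ by putting $y=Q(u)$ on $(0,1-b\tau)$ and using one further interval of length $\tau$ for each bad cell. It is determined by $V$, $b$, $Q$ and the $6b$ numbers $\lambda_1,y_1,y_2,\bar\lambda_1,\bar y_1,\bar y_2$ of the bad cells. Replace $Q$ by a nearest point of the net, and round the $6b$ numbers to multiples of $\tau$. By the H\"older continuity of $V$ and Jensen's inequality, this moves $\Gamma$ by at most $C\tau^{\ba}\le Cr$ in $L^2$.

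Symmetrize and truncate, and let $\cN_2(U,w)$ be the set of all possible results. By \eqref{eq:gamma} and \eqref{eq:proj}, one of them is within $C(d_w(U,W)+r)$ of $W$. Since $b\le2v/\tau$ and $w\ge\tau$, the logarithm of their number is at most $C(w/\tau)\log N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:last}]
Let $\Pi(U)$ be the graphon $V$ chosen above for $w=\tau$. Condition the matching in \eqref{eq:proj} on $\chi=1$. This gives a coupling of two laws $\mu$ and $\mu'$ with cost at most $R/(1-v)$. Both laws are within $v$ of the uniform law in total variation. Their quantile functions are therefore within $v$ of the identity. So replacing the uniform law by $\mu$ in $W$, or by $\mu'$ in $V$, moves that graphon by at most $Cv^{\ba}\le Cr$. The triangle inequality gives the claim.
\end{proof}

The last two proofs share an observation. Let $V,U\in\cW_k$, and let $p$ be the weights of $V$. There are maps $f,g:[k]\to[k]$ with
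\begin{equation}\label{eq:maps}
\sum_{a,b}p_ap_b\,(V_{ab}-U_{f(a)g(b)})^2\le\delta_2^2(V,U).
\end{equation}
Indeed, take an optimal coupling $(X,Y)$ and draw all the values $f(a)$ and $g(a)$ independently from the law of $Y$ given $X=a$. The expectation of the left side is then equal to the right side.

\begin{proof}[Proof of Lemma \ref{lem:local}]
For $V$ in the ball, round its weights down to multiples $\bar p_a$ of $h^2/(128k)$, and choose $f,g$ as in \eqref{eq:maps}. The vector $(\sqrt{\bar p_a\bar p_b}\,V_{ab})\in\mathbb R^{k^2}$ lies in a Euclidean ball of radius $2h$ determined by $\bar p$, $f$ and $g$. This ball can be split into $65^{k^2}$ pieces of diameter at most $h/8$.

If $V$ and $V'$ have the same $\bar p$, the same maps and the same piece, then $d_{h^2/128}(V,V')\le h/8$. By \eqref{eq:facts}, $\delta_2(V,V')\le h/4$. One representative from each nonempty class gives the required net.
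\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:packing}]
Fix $B'$ and suppose that $\delta_2(W_{B,w},W_{B',w})\le\gamma\sqrt{w(1-w)}$. In \eqref{eq:maps}, keep only the terms with $a$ in the first group and $b$ in the second. Each has weight $w(1-w)/q$. So $B$ lies in one of $k^k$ Euclidean balls in $\mathbb R^q$, of radius $\gamma\sqrt q$, that are determined by $B'$.

Each ball has volume at most $(\sqrt{2\pi e}\,\gamma)^q\le(5\gamma)^q$, and $k^k\le e^{k^2/e}\le7^q$. The set of such $B$ therefore has volume at most $(35\gamma)^q$. As $B'$ runs over a maximal separated family, these sets cover $[0,1]^q$, which proves the lemma.
\end{proof}

\end{document}
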